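# Log canonical thresholds and multiplier ideals of arbitrary binomial ideals by linear programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shibuta and Takagi computed the log canonical thresholds of monomial-free binomial complete intersections and of monomial space curves by a linear program. We show that, after adding matroid rank inequalities, a single linear program computes the threshold of every binomial ideal. We also determine all multiplier ideals of every binomial ideal. As applications, we obtain polynomial-time algorithms for toric and lattice ideals, and we settle LaClair's two-part conjecture on binomial edge ideals. We also extend the theorem of Shibuta and Takagi, including its statement on F-pure thresholds, to toric ideals in four variables. Their program fails in five variables.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic zero, $S=K[x_1,\dots,x_n]$ and $\mathfrak m=(x_1,\dots,x_n)$. Consider
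$$\mathfrak a=(f_1,\dots,f_r),\qquad f_i=x^{a_i}-\gamma_i x^{b_i},$$
with all $f_i$ nonconstant. Monomial generators are allowed, and are written with $\gamma_i=0$ and $b_i=a_i$. Let $E$ index the remaining generators, for which $\gamma_i\neq0$ and $u_i:=a_i-b_i\ne0$.

For $I\subseteq E$ put
$$\rho(I)=\operatorname{rank}\{u_i:i\in I\},\qquad \lambda(I)=\sum_{i\in I}\lambda_i .$$
We write $|v|$ for the sum of the coordinates of $v$, and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors are coordinatewise.

### Previous results

For $\mathfrak a\subseteq\mathfrak m$, the *Shibuta–Takagi program* maximizes $|\lambda|$, where $\lambda=\mu+\nu$ and $\mu,\nu\in\mathbb R^r_{\ge0}$, subject to $\lambda_i\le1$ and
$$\sum_i(\mu_i a_i+\nu_i b_i)\le\mathbf 1. \tag{1}$$

- Shibuta and Takagi [ST] proved that its value is $\operatorname{lct}_0(\mathfrak a)$ for monomial-free binomial complete intersections (to which monomials may be added) and for monomial curves in $\mathbb A^3$. In these cases, with rational coefficients, they also proved $\operatorname{fpt}(\mathfrak a_p)=\operatorname{lct}_0(\mathfrak a)$ for all primes $p\equiv1$ modulo some $N$.
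- Blanco and Encinas [BE] treated arbitrary binomial ideals. They expressed the global threshold as the minimum of a generally discontinuous function over the rays of a fan, and showed that it depends on compatibility conditions on the coefficients. Their procedure is a search over these rays, not a linear program.
- LaClair [La] introduced a linear program for binomial edge ideals and proved that it bounds the threshold from above. He proved equality for block graphs and graphs of König type, and conjectured it in general.
- Formulas for all multiplier ideals were known for monomial ideals and principal binomial ideals (Howald [H1, H2]), and for monomial curves in $\mathbb A^3$ (Thompson [T1, T2]).

### New results

Call $I\subseteq E$ **admissible** if both of the following hold:

- (A1) $\prod_{i\in I}\gamma_i^{c_i}=1$ whenever $c\in\mathbb Z^I$ and $\sum c_iu_i=0$.
- (A2) Some $w\in\mathbb R^n_{>0}$ is orthogonal to all $u_i$ with $i\in I$.

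**Theorem 1.** *For every binomial ideal $\mathfrak a\subseteq\mathfrak m$ and every generating set as above, $\operatorname{lct}_0(\mathfrak a)$ is the maximum of $|\lambda|$, where $\lambda=\mu+\nu$ and $\mu,\nu\ge0$, subject to (1) and*
$$\lambda(I)\le\rho(I)\quad\text{for every nonempty admissible } I. \tag{2}$$

Thus the hypotheses of [ST, Theorem 0.1] can all be removed, once $\lambda_i\le 1$ is replaced by (2).

Theorem 1 follows from a formula for all multiplier ideals. Let $H_i=\{x\in(K^*)^n:x^{u_i}=\gamma_i\}$ for $i\in E$. A **layer** is an irreducible component of $H_I=\bigcap_{i\in I}H_i$ for some nonempty $I\subseteq E$. There are finitely many layers, and each is a translate of a subtorus.

For a layer $Y$, let $E_Y=\{i\in E:Y\subseteq H_i\}$, and let $\mathfrak p_Y\subset S$ be the prime ideal of its closure $\overline Y$. Symbolic powers $\mathfrak p_Y^{(s)}$ are understood to equal $S$ for $s\le0$. For $\lambda\in\mathbb R^r_{\ge0}$ define a Minkowski sum of segments and a monomial ideal:
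$$Z(\lambda)=\sum_i\lambda_i[a_i,b_i],\qquad M(\lambda)=\big(x^m : z<m+\mathbf 1\text{ for some }z\in Z(\lambda)\big).$$

**Theorem 2.** *For every binomial ideal and every $t>0$,*
$$\mathcal J(\mathfrak a^t)=\sum_{\lambda\ge0,\ |\lambda|=t}\Big(M(\lambda)\cap\bigcap_Y\mathfrak p_Y^{(\lfloor\lambda(E_Y)\rfloor-\operatorname{codim}Y+1)}\Big).$$
*The sum has finitely many distinct terms. Every jumping number is the value of a linear program of the form (4) below.*

For a lattice $L\subseteq\mathbb Z^n$, let $I_L=(x^{u^+}-x^{u^-}:u\in L)$, where $u^\pm$ are the positive and negative parts of $u$. We have $I_L\subseteq\mathfrak m$ exactly when $L\cap\mathbb N^n=0$. The ideal is *toric* if $L$ is saturated.

**Theorem 3.**

(a) *Suppose $(f_i:i\in E)$ contains no monomial and is homogeneous for some positive grading. Then $\operatorname{lct}_0(\mathfrak a)$ is computable in time polynomial in the binary size of the list of exponents. This covers all lattice ideals contained in $\mathfrak m$.*

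(b) *Let $L$ have rank $c\geq 1$, with $L\cap\mathbb N^n=0$. For $w\ge0$ define the successive minima*
$$s_k(w)=\inf\big\{\tau:\operatorname{rank}\{u\in L:w\cdot u^+\le\tau\}\ge k\big\}.$$
*Then*
$$\operatorname{lct}_0(I_L)=\min_{w\ge0}\Big(|w|+\sum_{k=1}^c\max\{0,1-s_k(w)\}\Big).$$

(c) *For fixed $n$, this number is computable in polynomial time from a basis of $L$ alone. In particular, the threshold of a monomial curve in $\mathbb A^n$ is computable in time polynomial in the logarithms of its exponents.*

For a simple graph $G$ with at least one edge, let $J_G=(x_iy_j-x_jy_i:ij\in E(G))$. Let $\mathrm{PP}(G)$ be the maximum of $|\lambda|$ over $\lambda\in\mathbb R_{\ge0}^{E(G)}$ satisfying
$$\sum_{e\ni v}\lambda_e\le2\quad(v\in V(G)),\qquad \sum_{e\subseteq U}\lambda_e\le|U|-1\quad(\emptyset\ne U\subseteq V(G)). \tag{3}$$
LaClair [La, Conjecture 1.3] conjectured that $\operatorname{lct}_0(J_G)=\mathrm{PP}(G)$, and that this number lies in $\mathbb Z[1/2]$. The first part is true and the second is false.

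**Theorem 4.** *For every such graph, $\operatorname{lct}_0(J_G)=\mathrm{PP}(G)$. There is a graph on nine vertices for which this number is $23/3$.*

Finally, we find how far the original program extends for toric ideals.

**Theorem 5.** *Let $0\neq\mathfrak a\subseteq\mathfrak m^2$ be a toric ideal in $n\le4$ variables, given by minimal binomial generators. Then the Shibuta–Takagi program computes $\operatorname{lct}_0(\mathfrak a)$, and there is an $N$ such that $\operatorname{fpt}(\mathfrak a_p)=\operatorname{lct}_0(\mathfrak a)$ for all primes $p\equiv1\pmod N$.*

*For the curve $(t^{13},t^{14},t^{15},t^{18},t^{19})$ in $\mathbb A^5$, that program has value $5/2$ for every binomial generating set, whereas the threshold is $7/3$.*

In particular, [ST, Question 2.2] has a negative answer even for monomial curves.

We do not claim a polynomial running time outside the cases in Theorem 3. Nor do we prove the comparison with F-pure thresholds for all binomial ideals; Section 7 shows that this would imply a statement about ordinary primes of a weight four modular form.

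## 2. Multiplier ideals

As in [ST], we start from the summation formula ([Ta, Theorem 3.2]; see also [JM] for several summands):
$$\mathcal J(\mathfrak a^t)=\sum_{\lambda\ge0,\ |\lambda|=t}\mathcal J(f^\lambda),\qquad f^\lambda:=f_1^{\lambda_1}\cdots f_r^{\lambda_r}.$$
Shibuta and Takagi bound its terms from above. We compute them exactly.

We use the following standard fact [DP, Te]. For a finite arrangement of linear hyperplanes, blow up the strict transforms of all intersections in order of increasing dimension. Then the centers at each stage are smooth and disjoint, and the result is a log resolution of the arrangement.

The resolution below is a version over $\mathbb A^n$ of the wonderful models of De Concini and Gaiffi [DG]. Its toric first step also occurs in [GT, BE]. The resulting formula combines Howald's with the formula of Mustață and Teitler for hyperplane arrangements [Mu, Te].

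**Proposition 6.** *A nonzero $g\in S$ lies in $\mathcal J(f^\lambda)$ if and only if $g\in M(\lambda)$ and*
$$\operatorname{ord}_Y(g)+\operatorname{codim}Y>\lambda(E_Y)\quad\text{for every layer }Y.$$

*Proof.* **Step 1: a toric modification.** Choose a smooth fan $\Sigma$ subdividing $\mathbb R^n_{\ge0}$ such that each $u_i$ is nonnegative or nonpositive on each cone. Let $X\to\mathbb A^n$ be the associated proper birational toric morphism.

On the chart of a maximal cone, with coordinates $y_1,\dots,y_n$, each $f_i$ with $i\in E$ is a nonzero constant times a monomial times $y^{v_i}-\gamma_i^{\pm1}$, where $0\ne v_i\in\mathbb N^n$. The last factor defines the closure $D_i$ of $H_i$ in $X$.

Let $P$ be a closed point of this chart and $J=\{j:y_j(P)=0\}$. Use the formal coordinates $y_j$ for $j\in J$ and $\zeta_j=\log(y_j/y_j(P))$ for $j\notin J$. If $P\in D_i$, then $v_{ij}=0$ for all $j\in J$. The equation of $D_i$ is then a constant times $\exp(v_i\cdot\zeta)-1$, hence a unit times the nonzero linear form $v_i\cdot\zeta$.

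So, formally at $P$, the $D_i$ form a linear hyperplane arrangement in the variables $\zeta_j$. The toric boundary is $\prod_{j\in J}y_j=0$, in the complementary variables.

**Step 2: a log resolution.** It follows that every intersection of the $D_i$ is smooth and has no component inside the boundary. Its components are therefore closures of layers. The layer closures through $P$ correspond to the intersections of the linear arrangement at $P$.

Blow up the strict transforms of all layer closures in order of increasing dimension. Blowing up commutes with passage to completed local rings. Hence, formally over each $P$, this is the resolution of a linear arrangement recalled above, multiplied by the space of the variables $y_j$, $j\in J$.

We obtain a log resolution of $f_1\cdots f_r$. Every divisor on it that is exceptional, or on which some $f_i$ vanishes, is of one of two kinds.

- The transform of the toric divisor of a ray of $\Sigma$, with primitive generator $w$. Its log discrepancy is $|w|$, and the order of $g$ along it is $\min\{w\cdot m:m\in\operatorname{supp}g\}$.
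- The divisor belonging to a layer $Y$. No earlier center contains $Y$, so its valuation is $\operatorname{ord}_Y$ and its log discrepancy is $\operatorname{codim}Y$. Moreover $\operatorname{ord}_Yf_i$ is $1$ for $i\in E_Y$ and $0$ otherwise.

**Step 3: membership.** By definition, $g\in\mathcal J(f^\lambda)$ exactly when
$$\operatorname{ord}_Dg+A(D)>\sum_i\lambda_i\operatorname{ord}_Df_i$$
for all these divisors $D$, where $A(D)$ is the log discrepancy. Divisors of the second kind give the stated inequalities.

Put
$$h(w)=\sum_i\lambda_i\min\{w\cdot a_i,w\cdot b_i\}=\min_{z\in Z(\lambda)}w\cdot z.$$
Divisors of the first kind require $w\cdot(m+\mathbf 1)>h(w)$ for each $m\in\operatorname{supp}g$ and each ray generator $w$. Since $h$ is linear on each cone of $\Sigma$, this is equivalent to the same inequality for all nonzero $w\ge0$.

That inequality clearly holds if $Z(\lambda)$ contains a point $z<m+\mathbf 1$. If there is no such point, separate $Z(\lambda)$ from the open convex set $\{z<m+\mathbf 1\}$. This gives a nonzero $w\ge0$ with $w\cdot(m+\mathbf 1)\le h(w)$. So the conditions of the first kind say exactly that $g\in M(\lambda)$. ∎

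*Proof of Theorem 2.* We have $g\in\mathfrak p_Y^{(s)}$ if and only if $\operatorname{ord}_Yg\ge s$. The formula therefore follows from Proposition 6 and the summation formula. A summand depends only on the finitely many integers $\lfloor\sum_i\lambda_i\operatorname{ord}_Df_i\rfloor$, which are bounded when $|\lambda|=t$.

For $g\ne0$ define
$$\theta(g)=\max\left\{|\lambda|:\ \lambda\geq 0,\ \begin{array}{l}Z(\lambda)\text{ meets }\{z\le m+\mathbf 1\}\text{ for all }m\in\operatorname{supp}g,\\ \lambda(E_Y)\le\operatorname{ord}_Yg+\operatorname{codim}Y\text{ for all }Y\end{array}\right\}. \tag{4}$$
This is a linear program, once we introduce a splitting $\lambda=\mu^{(m)}+\nu^{(m)}$ for each $m$. All right-hand sides are positive. By rescaling $\lambda$, we see that $g$ lies in some $\mathcal J(f^\lambda)$ with $|\lambda|=t$ if and only if $\theta(g)>t$. Hence $\mathcal J(\mathfrak a^t)$ is spanned by $\{g:\theta(g)>t\}$.

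By Step 3, $\theta(g)$ is also the maximum of $|\lambda|$ subject to $\lambda\geq0$ and $\sum_i\lambda_i\operatorname{ord}_Df_i\le\operatorname{ord}_Dg+A(D)$. This system has a fixed integer matrix and an integer right-hand side, so the numbers $\theta(g)$ have bounded denominators. They form a discrete set, and $\mathcal J(\mathfrak a^t)$ can jump only at its members. ∎

## 3. Proof of Theorem 1

**Lemma 7.** *Let $\emptyset\neq I\subseteq E$. Then $H_I\ne\emptyset$ if and only if (A1) holds. In that case each component $Y$ of $H_I$ has codimension $\rho(I)$, and $0\in\overline Y$ if and only if (A2) holds.*

*Proof.* Condition (A1) says that $u_i\mapsto\gamma_i$ defines a character of the lattice generated by the $u_i$, $i\in I$. Since $K^*$ is divisible, such a character extends to $\mathbb Z^n$, and the extensions are the points of $H_I$. They form a coset of a subgroup of codimension $\rho(I)$.

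If (A2) holds, take $w$ integral. For $y\in Y$, the curve $(t^{w_1}y_1,\dots,t^{w_n}y_n)$, $t\in K^*$, lies in $Y$ and has $0$ in its closure.

If (A2) fails, Stiemke's theorem of the alternative gives a nonzero $m\ge0$ in the rational span of the $u_i$, $i\in I$. After scaling, $m$ lies in their integer span. Then $x^m$ is a nonzero constant on $Y$, so $0\notin\overline Y$. ∎

By Theorem 2, $\mathcal J(\mathfrak a^t)\not\subseteq\mathfrak m$ if and only if some summand is not contained in $\mathfrak m$. Since $\mathfrak m$ is prime, this holds for the summand indexed by $\lambda$ exactly when
$$1\in M(\lambda)\qquad\text{and}\qquad\lambda(E_Y)<\operatorname{codim}Y\ \text{ whenever }0\in\overline Y.$$

The first condition says that (1) holds strictly for some splitting $\lambda=\mu+\nu$.

The second says that (2) holds strictly. Indeed, $Y$ is a component of $H_{E_Y}$. So if $0\in\overline Y$, Lemma 7 shows that $E_Y$ is admissible of rank $\operatorname{codim}Y$. Conversely, every nonempty admissible $I$ is contained in such an $E_Y$ of the same rank: take $Y$ to be a component of $H_I$.

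The right-hand sides of (1) and (2) are positive, and the feasible region is compact because all $a_i,b_i\neq0$. By rescaling, a strictly feasible point with $|\lambda|=t>0$ exists exactly when $t$ is less than the value of the program. This proves Theorem 1. ∎

**Remark.** If the $u_i$ are linearly independent, as they are for a monomial-free complete intersection, then (2) reduces to $\lambda_i\le1$ for admissible singletons. For any other $i$, the monomials $x^{a_i}$ and $x^{b_i}$ share a variable, so (1) already implies $\lambda_i\le1$. This recovers the formula of [ST, Theorem 2.4].

## 4. Proof of Theorem 3

We use four standard results.

- The polytope $P=\{\lambda\ge0:\lambda(I)\le\rho(I)\text{ for all }I\}$ is the convex hull of the indicator vectors of independent sets, and the greedy algorithm maximizes linear functions on it [Ed].
- A rational submodular function that can be evaluated in polynomial time can be minimized in polynomial time [GLS, Chapter 10].
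- Consider a rational polyhedron defined by inequalities that each have polynomial binary size. If a violated inequality can be found in polynomial time, then linear optimization over the polyhedron takes polynomial time [GLS, Chapter 6].
- Integer linear programs in a fixed number of variables can be solved in polynomial time [Le].

**(a)** Since $(f_i:i\in E)$ contains no monomial, the Nullstellensatz gives $H_E\ne\emptyset$. Each of these $f_i$ is homogeneous, since otherwise its two terms would lie in the ideal. Hence every subset of $E$ is admissible.

Given $(\mu,\nu)$, check nonnegativity and (1) directly. Check (2) by minimizing the submodular function $I\mapsto\rho(I)-\lambda(I)$. This finds a violated inequality, if there is one, in polynomial time.

**(b)** Let $U=-U$ be a finite subset of $L\setminus\{0\}$ whose binomials $f_u=x^{u^+}-x^{u^-}$ generate $I_L$. All subsets of $U$ are admissible. Apply Theorem 1 and dualize the constraints (1), with multipliers $w\ge0$:
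$$\operatorname{lct}_0(I_L)=\min_{w\ge0}\Big(|w|+\max_{\lambda\in P}\sum_{u\in U}\lambda_u\big(1-\min\{w\cdot u^+,w\cdot u^-\}\big)\Big).$$
By the description of $P$ and the symmetry of $U$, the function being minimized is
$$\Phi_U(w)=|w|+\max_{B\subseteq U\text{ independent}}\ \sum_{u\in B}(1-w\cdot u^+). \tag{5}$$
By the greedy algorithm, this equals $|w|+\sum_k\max\{0,1-s_k^U(w)\}$, where $s_k^U$ is defined like $s_k$ with $U$ in place of $L$.

Let $U$ run through an increasing sequence exhausting $L\setminus\{0\}$. Then $\Phi_U$ increases pointwise to the function $\Phi$ in the statement, so $\Phi\ge\operatorname{lct}_0(I_L)$. The sets $\{w\ge0:\Phi_U(w)\le\operatorname{lct}_0(I_L)\}$ are nonempty, compact and nested. At any point of their intersection, $\Phi=\operatorname{lct}_0(I_L)$.

**(c)** Let $\Delta$ be the largest absolute value of a $c\times c$ minor of the given basis matrix. Put
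$$U=\{u\in L\setminus\{0\}:\|u\|_\infty\le c\Delta\}.$$

We first check that the $f_u$, $u\in U$, generate $I_L$. Let $O$ be a closed orthant. By Cramer's rule, each extreme ray of $L_{\mathbb R}\cap O$ contains a nonzero vector of $L$ of norm at most $\Delta$. Every element of $L\cap O$ is a nonnegative combination of at most $c$ such vectors. Subtracting integer parts of the coefficients shows that $U\cap O$ generates the monoid $L\cap O$. Finally, for $u,v\in L\cap O$,
$$f_{u+v}=x^{v^+}f_u+x^{u^-}f_v.$$

By (5), the threshold is the minimum of $|w|+y$ subject to $w\ge0$ and
$$y\ge\sum_{u\in B}(1-w\cdot u^+)\quad\text{for all independent }B\subseteq U.$$
Each inequality has polynomial binary size. To find a violated one, we run the greedy algorithm without listing $U$.

Each of its at most $c$ steps minimizes $w\cdot u^+$ over those $u\in U$ outside the span $W$ of the vectors already chosen. Choose integral linear forms $\ell_j$ forming a basis of $W^\perp$. Then $u\notin W$ means that $\pm\ell_j(u)\ge1$ for some $j$ and some sign. After fixing $j$, the sign and the orthant of $u$, we have an integer linear program in $c\le n$ variables. There are at most $2n\cdot2^n$ such programs per step. For fixed $n$ this takes polynomial time. ∎

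## 5. Proof of Theorem 4

All sets of generators of $J_G$ are admissible. The exponent difference of the edge $ij$ is $(e_i-e_j,\ e_j-e_i)$, so $\rho$ is the rank function of the graphic matroid. Summing over connected components shows that (2) is equivalent to the second family of inequalities in (3).

Adding the rows of (1) for $x_v$ and $y_v$ gives $\sum_{e\ni v}\lambda_e\le2$. Conversely, if these degree inequalities hold, then $\mu=\nu=\lambda/2$ satisfies (1). Theorem 1 therefore gives $\operatorname{lct}_0(J_G)=\mathrm{PP}(G)$.

Now let $G$ have vertices $1,\dots,9$ and the following eleven edges, with the indicated weights.

| Edges | $\lambda_e$ |
|---|---|
| 15, 23, 68, 79 | 1 |
| 12, 34, 45, 47 | 2/3 |
| 16, 26, 67 | 1/3 |

The total weight is $23/3$, and all weighted degrees are at most $2$.

To check the subset inequalities, we may delete from $U$ any vertex of weighted degree at most $1$ in $G[U]$. This removes $8$ and $9$, and then $6$ and $7$. What remains is a subset of the cycle $12345$. The whole cycle has weight $4$, and its proper subsets induce forests with edge weights at most $1$. So $\lambda$ is feasible.

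For the upper bound, add the following multiples of the inequalities (3):

- $1/3$ times the degree inequalities at $1,2,7$;
- $2/3$ times the degree inequalities at $4,6$;
- $1/3$ times the subset inequalities for $\{1,2,3,4,5\}$, $\{1,5\}$, $\{2,3\}$, $\{6,8\}$;
- $2/3$ times the subset inequality for $\{7,9\}$.

Every edge receives coefficient $1$, and the right-hand side is $2+\frac83+\frac73+\frac23=\frac{23}3$. ∎

## 6. Proof of Theorem 5

### The threshold for $n\le4$

The ideal $\mathfrak a=I_L$ is positively graded, so no minimal generator lies in $\mathfrak m\mathfrak a$. Hence $f_i=x^{u_i^+}-x^{u_i^-}$ with $u_i$ primitive. In particular, no two $u_i$ are parallel.

All monomials that occur have degree at least $2$. Summing the rows of (1) gives $|\lambda|\le n/2\le2$. So (2) is automatic when $\rho(I)\ge2$, and otherwise it reads $\lambda_i\le1$. Theorem 1 now gives the first assertion.

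### F-pure thresholds for $n\le4$

With $q=p^e$, recall that
$$\operatorname{fpt}(\mathfrak a_p)=\lim_{e\to\infty}\tfrac1q\max\{k:\mathfrak a_p^k\not\subseteq\mathfrak m^{[q]}\},$$
and that $\operatorname{fpt}(\mathfrak a_p)\le\operatorname{lct}_0(\mathfrak a)$ for large $p$ [HY]. It suffices to find an optimal $\lambda$ such that
$$\mathfrak a_p^{(q-1)|\lambda|}\not\subseteq\mathfrak m^{[q]}\quad\text{for all }e\ge1\text{ and }p\equiv1\pmod N. \tag{6}$$

Choose $N$ to clear the denominators of the finitely many rational numbers below, and large enough to exclude small primes. For $0\le\beta\le\alpha\le1$ with $N\alpha,N\beta\in\mathbb Z$, Lucas's theorem gives
$$\binom{\alpha(q-1)}{\beta(q-1)}\equiv\binom{\alpha(p-1)}{\beta(p-1)}^e\not\equiv0\pmod p. \tag{7}$$

Define
$$\varphi(\mu,\nu)=\Big(\sum_i(\mu_ia_i+\nu_ib_i),\ \mu+\nu\Big).$$
The constraints of the program are $\mu,\nu\ge0$ and $\varphi\le\mathbf 1$. Choose a vertex $(z,\lambda)$ of the image of the optimal face under $\varphi$. Let $F$ be the set of feasible points above it, which is a rational polytope.

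**Case 1: $F$ is a point $(\mu,\nu)$.** This is the situation of [ST, Proposition 2.1]. The coefficient of $x^{(q-1)z}$ in $\prod f_i^{(q-1)\lambda_i}$ is $\pm\prod\binom{(q-1)\lambda_i}{(q-1)\mu_i}$. So (7) gives (6).

**Case 2: $\dim F>0$.** Take a rational point $(\mu,\nu)$ in the relative interior of $F$, and put
$$B=\{i:\mu_i\nu_i>0\},\qquad C=\{i:\lambda_i>0\}.$$
A direction along $F$ gives a linear relation among the $u_i$, $i\in B$. Since no two are parallel, $|B|\ge3$ and $\rho(B)\ge2$.

*The shape of the solution.* Let $V$ be the space of vectors whose support is contained in that of $(\mu,\nu)$. Projecting $\varphi(V)$ onto the $\lambda$-coordinates has image $\mathbb R^C$ and kernel spanned by the $u_i$, $i\in B$. Thus
$$\dim\varphi(V)=|C|+\rho(B)\ge5.$$

The projection of $\varphi(V)$ onto those coordinates where $(z,\lambda)$ equals $1$ is injective. Otherwise there would be two feasible perturbations $(\mu,\nu)\pm\delta$ with distinct images. Both would be optimal, contradicting the choice of a vertex.

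So at least five coordinates of $(z,\lambda)$ equal $1$. Since $|C|\ge3$ and $|\lambda|\le2$, at most one $\lambda_i$ equals $1$. Hence all these bounds are equalities. After renumbering,
$$n=4,\quad z=\mathbf 1,\quad B=C=\{1,2,3\},\quad\rho(B)=2,\quad\lambda_1=1,\quad\alpha:=\lambda_2+\lambda_3\le1.$$

*One monomial of $f_1$ is squarefree.* Otherwise $a_{1j}\ge2$ and $b_{1l}\ge2$ for some $j\ne l$. Since $\mu_1+\nu_1=1$, the generator $f_1$ alone then fills rows $j$ and $l$ of (1). So $f_2$ and $f_3$ involve only the other two variables. Being orthogonal to a positive vector, $u_2$ and $u_3$ would be parallel, a contradiction. We may thus assume that $x^{a_1}$ is squarefree.

*Passing modulo $f_1$.* Let $\Lambda=\mathbb Z^4/\mathbb Zu_1$, which is a lattice, and denote images in $\Lambda$ by bars. Let $\Gamma$ be the image of $\mathbb N^4$.

Then $\Gamma$ contains every lattice point of the cone it spans. Indeed, suppose $m\in\mathbb Z^4$ and $m+\tau u_1\ge0$ for some real $\tau$. The least such $\tau$ is $\max\{-m_j:a_{1j}=1\}$, which is an integer.

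The nonzero vectors $\bar u_2,\bar u_3$ are multiples of one primitive vector $v\in\Lambda$. Every lift of $v$ lies in $L$, because $L$ is saturated. For $i=2,3$, the lattice points of the segment $[\bar a_i,\bar b_i]$ lie in $\Gamma$. We can therefore write
$$\mu_i\bar a_i+\nu_i\bar b_i=\lambda_i(d_i+\beta_iv),\qquad d_i,\ d_i+v\in\Gamma,\quad \beta_i\in[0,1]\cap\mathbb Q.$$

Lift $d_i$ and $d_i+v$ to monomials of $S$, and let $g_i\in\mathfrak a$ be their difference. Put $\beta=\lambda_2\beta_2+\lambda_3\beta_3$, so that $0\le\beta\le\alpha$. The equation $z=\mathbf 1$ gives
$$\bar{\mathbf 1}-\bar a_1=\lambda_2d_2+\lambda_3d_3+\beta v. \tag{8}$$

*A nonzero coefficient.* Let $g=g_2^{(q-1)\lambda_2}g_3^{(q-1)\lambda_3}$. In characteristic $p$,
$$f_1^{q-1}=\sum_{k=0}^{q-1}x^{ka_1+(q-1-k)b_1}.$$
So the coefficient of $x^{(q-1)\mathbf 1}$ in $f_1^{q-1}g$ is the sum of the coefficients of $g$ at the exponents
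$$(q-1)\mathbf 1-ka_1-(q-1-k)b_1,\qquad 0\le k\le q-1.$$
For every other integer $k$, this vector has a negative entry. The sum is therefore the coefficient of $\chi^{(q-1)(\bar{\mathbf 1}-\bar a_1)}$ in the image of $g$ in the group algebra $\mathbb F_p[\Lambda]$. That image is
$$\chi^{(q-1)(\lambda_2d_2+\lambda_3d_3)}(1-\chi^v)^{(q-1)\alpha}.$$
By (8), the coefficient is $\pm\binom{(q-1)\alpha}{(q-1)\beta}$, which is nonzero by (7). This proves (6).

### The curve in $\mathbb A^5$

Give $x_1,\dots,x_5$ the weights $13,14,15,18,19$. Monomials of degree at most two have weight at most $38$, and all others have weight at least $39$. Listing the former shows that, up to scalars, the only binomials of $\mathfrak a$ involving a monomial of degree at most two are
$$x_1x_3-x_2^2,\qquad x_1x_5-x_2x_4,\qquad x_2x_5-x_3x_4.$$
Every binomial generating set contains these three. Their exponent differences have rank $2$.

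In the Shibuta–Takagi program, assign $1/2$ to $x_2^2$, and assign $1$ to each of $x_1x_5$ and $x_3x_4$. This is feasible and attains the upper bound $n/2=5/2$.

On the other hand, for $w=\frac13\mathbf 1$ we have $s_1(w)=s_2(w)=2/3$ and $s_3(w)\ge1$. Theorem 3(b) gives $\operatorname{lct}_0(\mathfrak a)\le\frac53+\frac23=\frac73$.

For the reverse inequality, adjoin $x_4^3-x_1^3x_3\in\mathfrak a$ to the generators. Assign $1,1,1/3$ to the monomials $x_1x_3$, $x_2x_5$, $x_4^3$. The three binomials used have independent exponent differences, so (1) and (2) hold. Theorem 1 gives $\operatorname{lct}_0(\mathfrak a)\ge7/3$. ∎

## 7. The F-pure comparison in general

Mustață, Takagi and Watanabe conjectured that $\operatorname{fpt}(\mathfrak a_p)=\operatorname{lct}_0(\mathfrak a)$ for infinitely many $p$ [MTW, Conjecture 3.6]. The method of [ST] proves this conjecture whenever it applies. The following example shows why we proved Theorem 1 in characteristic zero instead.

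**Proposition 8.** *Let $\mathfrak b=\big(y_i^2(x_i^2-x_{i+1}^2):i\in\mathbb Z/4\big)$, and let $c(p)$ be the $p$-th Fourier coefficient of the weight four newform $\eta(2z)^4\eta(4z)^4$. Then $\operatorname{lct}_0(\mathfrak b)=2$. For odd $p$, we have $\operatorname{fpt}(\mathfrak b_p)=2$ if and only if $p\nmid c(p)$.*

*Proof.* Both thresholds are at most $2$, because $\mathfrak b\subseteq(y_1^2,\dots,y_4^2)$. The point $\mu_i=\nu_i=1/4$ is feasible in Theorem 1, so $\operatorname{lct}_0(\mathfrak b)=2$.

Let $f$ be the product of the four generators $f_i$. Put $h=(p-1)/2$ and $\sigma=\sum_k\binom hk^4$. By degree considerations and Lucas's theorem,
$$f^{(q-1)/2}\equiv\sum_k\binom{(q-1)/2}{k}^4\prod_i(x_iy_i)^{q-1}=\sigma^e\prod_i(x_iy_i)^{q-1}\pmod{\mathfrak m^{[q]}}.$$
If $p\nmid\sigma$, this gives $\operatorname{fpt}(\mathfrak b_p)=2$.

If $p\mid\sigma$, then $f^h\in\mathfrak m^{[p]}$, so $f^{hq/p}\in\mathfrak m^{[q]}$. Any product $\prod f_i^{k_i}\notin\mathfrak m^{[q]}$ then has all $k_i<q/2$ and some $k_i<hq/p$. Hence $\operatorname{fpt}(\mathfrak b_p)\le2-\frac1{2p}$.

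Finally, $\binom{h+k}k\equiv(-1)^k\binom hk\pmod p$ for $0\le k\le h$. Beukers's congruence [Be] states that $\sum_k\binom hk^2\binom{h+k}k^2\equiv c(p)\pmod p$. Thus $\sigma\equiv c(p)\pmod p$. ∎

For this one binomial ideal, the conjecture is therefore equivalent to the existence of infinitely many ordinary primes for that newform.

## References

- [Be] F. Beukers, *Another congruence for the Apéry numbers*, J. Number Theory 25 (1987).
- [BE] R. Blanco, S. Encinas, *A procedure for computing the log canonical threshold of a binomial ideal*, arXiv:1405.3942.
- [DG] C. De Concini, G. Gaiffi, *Projective wonderful models for toric arrangements*, Adv. Math. 327 (2018).
- [DP] C. De Concini, C. Procesi, *Wonderful models of subspace arrangements*, Selecta Math. 1 (1995).
- [Ed] J. Edmonds, *Matroids and the greedy algorithm*, Math. Programming 1 (1971).
- [GLS] M. Grötschel, L. Lovász, A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.
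- [GT] P. D. González Pérez, B. Teissier, *Embedded resolutions of non necessarily normal affine toric varieties*, C. R. Math. Acad. Sci. Paris 334 (2002).
- [H1] J. Howald, *Multiplier ideals of monomial ideals*, Trans. Amer. Math. Soc. 353 (2001).
- [H2] J. Howald, *Multiplier ideals of sufficiently general polynomials*, arXiv:math/0303203.
- [HY] N. Hara, K. Yoshida, *A generalization of tight closure and multiplier ideals*, Trans. Amer. Math. Soc. 355 (2003).
- [JM] S.-Y. Jow, E. Miller, *Multiplier ideals of sums via cellular resolutions*, Math. Res. Lett. 15 (2008).
- [La] A. LaClair, *Invariants of binomial edge ideals via linear programs*, arXiv:2304.13299.
- [Le] H. W. Lenstra, Jr., *Integer programming with a fixed number of variables*, Math. Oper. Res. 8 (1983).
- [MTW] M. Mustață, S. Takagi, K.-i. Watanabe, *F-thresholds and Bernstein–Sato polynomials*, European Congress of Mathematics, 2005.
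- [Mu] M. Mustață, *Multiplier ideals of hyperplane arrangements*, arXiv:math/0402232.
- [ST] T. Shibuta, S. Takagi, *Log canonical thresholds of binomial ideals*, Manuscripta Math. 130 (2009); arXiv:0810.1278.
- [T1] H. M. Thompson, *Multiplier ideals of monomial space curves*, Proc. Amer. Math. Soc. Ser. B 1 (2014).
- [T2] H. M. Thompson, *A short note on the multiplier ideals of monomial space curves*, arXiv:1406.1788.
- [Ta] S. Takagi, *Formulas for multiplier ideals on singular varieties*, Amer. J. Math. 128 (2006).
- [Te] Z. Teitler, *A note on Mustață's computation of multiplier ideals of hyperplane arrangements*, arXiv:math/0610303.
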